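\documentclass{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,tabularx,booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem*{scalaragain}{Theorem \ref{thm:scalar}}
\newtheorem*{weightedagain}{Theorem \ref{thm:weighted}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\norm}[1]{\lVert #1\rVert}
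\DeclareMathOperator{\dist}{dist}

\title{Matrix-weighted bounds for non-kernel operators by a single stopping time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the matrix-weighted estimate of S.~Kakaroumpas, T.~H.~Nguyen and D.~Vardakis for the sublinear non-kernel operators of F.~Bernicot, D.~Frey and S.~Petermichl. The hypotheses and the power of the two-exponent Muckenhoupt characteristic are unchanged.

We run one stopping time, in bases selected by the weight. The number of stopping generations through a point is exponentially integrable against the weight, and H\"older's inequality then finishes the proof. We need no sparse or convex body domination, no dyadic system, no reducing operators and no reverse H\"older inequality.
\end{abstract}

\maketitle

\tableofcontents

\section*{Notation}

\noindent
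\begin{tabularx}{\textwidth}{p{0.11\textwidth}X}
\toprule
$q'$ & the exponent conjugate to $q\in[1,\infty]$;\\
$x_B$, $r_B$ & the center and radius of an open ball $B$, which are regarded as part of its data;\\
$\lambda B$ & the ball $B(x_B,\lambda r_B)$;\\
$S_j(B)$ & the annuli $S_1(B):=4B$ and $S_j(B):=2^{j+1}B\setminus 2^jB$ for $j\geq2$;\\
$z\cdot w$ & the Hermitian product on $\C^d$, linear in $z$;\\
$|\cdot|$ & the Euclidean norm of a vector, the operator norm of a matrix, and $|E|:=\sup_{z\in E}|z|$ for $E\subseteq\C^d$;\\
$\norm{u}_q$ & the norm of $|u|$ in $L^q=L^q(M,\mu)$;\\
$\av{u}{q,B}$ & the average $\mu(B)^{-1/q}\norm{u\one_B}_q$, for $1\leq q\leq\infty$;\\
$\cM_qu$ & the maximal function $\cM_qu(x):=\sup_{B\ni x}\av{u}{q,B}$.\\
\bottomrule
\end{tabularx}

\medskip

Constants implicit in $\lesssim$ may depend on the doubling constant, the exponents, the dimension $d$ and the constants in the hypotheses on the operator. They never depend on the weight or on the functions.

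\section{Introduction}

Calder\'on--Zygmund operators are bounded on $L^p(w)$ when $1<p<\infty$ and $w$ is a Muckenhoupt $A_p$ weight \cite{CF74}, and the optimal dependence of the norm on $[w]_{A_p}$ was established by T.~Hyt\"onen \cite{Hyt12}. Many operators attached to an elliptic operator $L$, such as the Riesz transform $\nabla L^{-1/2}$, may have no usable kernel and may be bounded only for $p$ in an interval $(p_0,q_0)$. Their weighted theory was developed by P.~Auscher and J.~M.~Martell \cite{AM07}. F.~Bernicot, D.~Frey and S.~Petermichl made it quantitative by means of sparse domination.

\begin{letteredtheorem}[\cite{BFP16}]
If $T$ satisfies the assumptions of Section \ref{subsec:operators} and $p_0<p<q_0$, then
\[
\norm{T}_{L^p(w)\to L^p(w)}\lesssim\big([w]_{A_{p/p_0}}[w]_{RH_{(q_0/p)'}}\big)^{\max\{\frac1{p-p_0},\frac{q_0-1}{q_0-p}\}}.
\]
\end{letteredtheorem}

For matrix weights, whose $A_2$ theory goes back to S.~Treil and A.~Volberg \cite{TV97}, averages of $|f|$ lose the direction of $f$. F.~Nazarov, S.~Petermichl, S.~Treil and A.~Volberg therefore replaced these averages with convex bodies. Their method gives the following bound, which is optimal for $p=2$ \cite{DPTV24}.

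\begin{letteredtheorem}[\cite{NPTV17} for $p=2$, \cite{CIM18} in general]\label{thm:CZ}
If $T$ is a Calder\'on--Zygmund operator on $\R^n$, $1<p<\infty$ and $W$ is a matrix $A_p$ weight, then
\[
\norm{T}_{L^p(W)\to L^p(W)}\lesssim[W]_{A_p}^{\frac1{p-1}+\frac1{p'}}.
\]
\end{letteredtheorem}

S.~Kakaroumpas, T.~H.~Nguyen and D.~Vardakis \cite{KNV24} proved a matrix-weighted bound for the operators of \cite{BFP16}, under a weaker condition on the weight than that of A.~Laukkarinen \cite{Lau23}. Their proof has three stages. They adapt the scalar sparse domination argument of \cite{BFP16} on a dyadic system. They lift it to convex body domination with John ellipsoids, following \cite{Hyt24}. Finally, they estimate the convex body form using reducing operators, scalar Muckenhoupt theory, the sharp weak reverse H\"older inequality of \cite{HPR12}, and the growth of the norm of the maximal operator near $L^1$.

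Recently, A.~Laukkarinen and E.~Lorist \cite{LL26} showed that, for bilinear forms on $\R^n$, the conclusion of the first stage implies that of the second. That route still requires the scalar sparse bound and the whole third stage.

\subsection{Main results}

We give a direct proof of the main theorem of \cite{KNV24}. The terminology is explained in Section \ref{sec:setup}. For $1\leq p_0<p<q_0\leq\infty$, define $a,b\in(1,\infty)$, $s$ and $\alpha$ by
\begin{equation}\label{eq:exponents}
\frac1a=\frac1{p_0}-\frac1p,\qquad\frac1b=\frac1p-\frac1{q_0},\qquad s=\frac{q_0}{p},\qquad\alpha=\frac1{s'(p-p_0)}+\frac1{p'}.
\end{equation}
The relevant characteristic of a matrix weight $W$ is\footnote{This is the characteristic defined in \cite[Section 5.2]{KNV24}. The formula displayed within Theorem 1.1 of that preprint contains misprints.}
\begin{equation}\label{eq:characteristic}
[W^{s'}]_{A_{a',b}}:=\sup_B\frac1{\mu(B)}\int_B\Big(\frac1{\mu(B)}\int_B|W(x)^{1/p}W(y)^{-1/p}|^a\dd\mu(y)\Big)^{b/a}\dd\mu(x).
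\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{KNV24}}]\label{thm:main}
Let $(M,\mu)$ be a doubling metric measure space, $1\leq p_0<2<q_0\leq\infty$ and $p\in(p_0,q_0)$. Suppose that the sublinear operator $T$ is bounded on $L^p$ and satisfies the assumptions of Section \ref{subsec:operators}. Let $\bT$ be a sublinear convex-set-valued operator on $L^p(M,\mu;\C^d)$ compatible with $T$. Then, for every $d\times d$ matrix weight $W$ with $[W^{s'}]_{A_{a',b}}<\infty$ and every $f\in L^p(M,\mu;\C^d)$,
\begin{equation}\label{eq:main}
\norm{W^{1/p}\bT f}_p\leq C\,[W^{s'}]_{A_{a',b}}^{\alpha}\norm{W^{1/p}f}_p,
\end{equation}
where $C$ depends only on $T,\mu,p_0,q_0,p$ and $d$.
\end{thm}

The proof has two independent parts. They are linked by the following unweighted property of the scalar operator, a form of A.~Lerner's hypothesis on the grand maximal truncation \cite{Ler16,Ler19}.

\begin{enumerate}[label=(G)]
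\item For each $\varepsilon>0$ there is $A<\infty$ such that, for every ball $D$ and every bounded $f$ vanishing outside $D$, there is an open set $O$ with $\mu(O)\leq\varepsilon\mu(D)$ and
\begin{align}
|Tf|&\leq A\av{f}{p_0,D}&&\text{a.e.\ outside }O,\label{eq:G1}\\
\av{T(f\one_{M\setminus4B})}{q_0,B}&\leq A\av{f}{p_0,D}&&\text{for every ball $B$ with }101B\not\subseteq O.\label{eq:G2}
\end{align}
\end{enumerate}

\begin{thm}\label{thm:scalar}
The assumptions of Section \ref{subsec:operators} imply \textup{(G)}.
\end{thm}

\begin{thm}\label{thm:weighted}
Let $1\leq p_0<p<q_0\leq\infty$. If $T$ is bounded on $L^p$ and satisfies \textup{(G)}, then \eqref{eq:main} holds for every sublinear $\bT$ compatible with $T$.
\end{thm}

Together they give Theorem \ref{thm:main}. The simplification lies mainly in Theorem \ref{thm:weighted}, which is proved in Section \ref{sec:weighted}. We apply (G) repeatedly to coordinates of $f$ and obtain open sets $\Omega_0\supseteq\Omega_1\supseteq\cdots$. If $n(x)$ is the last index with $x\in\Omega_{n(x)}$, then $\bT f(x)$ splits into $n(x)+1$ pieces. In the $k$-th piece, the weight absorbs a factor $(1+\delta)^{n-k}$ on both the input and the output side, with $\delta$ a negative power of the characteristic. The pieces are then summed by two geometric series. This proves the weighted bound without passing through the convex body domination of \cite[Theorem 1.2]{KNV24}, which we do not recover.

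Theorem \ref{thm:scalar} is essentially contained in \cite[Sections 4 and 5]{BFP16}. Section \ref{sec:scalar} gives a short, complete proof, so that the only outside results we use are the Hardy--Littlewood maximal theorem, the Lebesgue differentiation theorem and the basic properties of analytic semigroups. It uses a variant of the maximal operator of \cite{BFP16} and the Calder\'on--Zygmund decomposition of X.~T.~Duong and A.~McIntosh \cite{DM99} and of S.~Blunck and P.~Kunstmann \cite{BK03}.

Several devices in Section \ref{sec:weighted} also have precedents. Stopping times adapted to a matrix weight, through its reducing operators, appear in \cite{Gol03,IPR21,CMNPR25}. Whitney covers are used to select stopping families in \cite{CCDO17,CDPV22}. Auerbach's lemma replaces the John ellipsoid in \cite{LL26}, where it is applied to the convex body of $f$; we apply it to the weight. Lemma \ref{lem:depth} is a weighted inequality of John--Nirenberg type, proved by K.-O.~Widman's hole-filling trick \cite{Wid71}. Geometric decay of this kind also underlies the reverse H\"older inequality of \cite{CF74}.

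\section{Set up}\label{sec:setup}

\subsection{The ambient space}

The space $M$ is a locally compact separable metric space. The non-zero Borel measure $\mu$ is finite on compact sets and satisfies $\mu(2B)\leq C_\mu\mu(B)$ for all balls $B$. With $\nu:=\log_2C_\mu$, we have $0<\mu(\lambda B)\leq C_\mu\lambda^\nu\mu(B)<\infty$ for $\lambda\geq1$.

For $q<\infty$, the operator $\cM_q$ is of weak type $(q,q)$ and is bounded on $L^{r}$ for $r>q$. Integrating the weak type bound gives Kolmogorov's inequality, which is trivial for $q=\infty$:
\begin{equation}\label{eq:kolmogorov}
\int_B\cM_q(u\one_B)\dd\mu\lesssim\mu(B)\av{u}{q,B},\qquad1<q\leq\infty.
\end{equation}

\begin{lem}[Whitney covers]\label{lem:whitney}
Let $r:M\to[0,\infty)$ be $\frac1{100}$-Lipschitz. There is a countable cover $\cW(r)$ of $\{r>0\}$ by balls $B$ with $r_B=r(x_B)$ such that
\[
\tfrac12r_B\leq r\leq\tfrac32r_B\quad\text{on }50B,\qquad\sum_{B\in\cW(r)}\one_{50B}\leq\beta\one_{\{r>0\}},
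\]
where $\beta\geq1$ depends only on $C_\mu$.
\end{lem}

\begin{proof}
Take a maximal family of balls $B=B(x,r(x))$, $r(x)>0$, for which the balls $\frac13B$ are pairwise disjoint. It is countable by separability. If $r(y)>0$, then $B(y,r(y)/3)$ meets some $\frac13B$. Hence $3\dist(y,x_B)<r_B+r(y)\leq2r_B+\dist(y,x_B)/100$, and so $y\in B$.

The bounds for $r$ on $50B$ follow from the Lipschitz condition. The balls with $y\in50B$ therefore have radii comparable to $r(y)$. Their thirds are disjoint subsets of $B(y,101r(y))$, each of measure comparable to that of this ball, which bounds their number.
\end{proof}

We use the lemma for constant $r$, and for $r=r_\Omega:=\frac1{100}\dist(\cdot,M\setminus\Omega)$ with $\Omega\neq M$ open. In the latter case, $50B\subseteq\Omega$ and $101B\not\subseteq\Omega$ for all $B\in\cW(r_\Omega)$.

\subsection{The operators}\label{subsec:operators}

We recall the assumptions of \cite{BFP16,KNV24}. Let $1\leq p_0<2<q_0\leq\infty$. Let $L$ be an injective, densely defined, $\theta$-accretive operator on $L^2$ with $\theta<\pi/2$. We use only the consequence that $-L$ generates a bounded analytic semigroup on $L^2$. Parametrizing by length, put
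\[
H_t:=e^{-t^2L},\qquad Q_t:=(t^2L)^Ne^{-t^2L}.
\]
The following are assumed for $f,g\in L^2$. In (L) and (T2), $B_1$ and $B_2$ are any balls of radius $t$, and $f$ vanishes outside $B_1$.
\begin{enumerate}
\item[(L)] For some $c>0$, $\av{H_tf}{q_0,B_2}\lesssim e^{-c\dist(B_1,B_2)^2/t^2}\av{f}{p_0,B_1}$.
\item[(T1)] $T$ is bounded on $L^2$ and sublinear: a.e.\ we have $|T(f+g)|\leq|Tf|+|Tg|$, $|Tf-Tg|\leq|T(f-g)|$, and $|T(\lambda f)|=|\lambda||Tf|$ for $\lambda\in\C$.
\item[(T2)] For every sufficiently large integer $N$,
\[\av{TQ_tf}{q_0,B_2}\lesssim(1+\dist(B_1,B_2)/t)^{-\nu-1}\av{f}{p_0,B_1}.\]
\item[(T3)] For some $p_1\in[p_0,2)$ and all balls $B$,
\[\av{TH_{r_B}f}{q_0,B}\lesssim\inf_B\cM_{p_1}(Tf)+\inf_B\cM_{p_1}f.\]
\end{enumerate}
We fix $N$ as in (T2) with $2N-2\geq\nu+1$. By (T1), $T$ is continuous on $L^2$. Its subadditivity therefore extends to series that converge in $L^2$ and to integrals of continuous $L^2$-valued functions.

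\subsection{Vector-valued extensions and matrix weights}

The operator $\bT$ assigns to each $f\in L^p(M,\mu;\C^d)$ a measurable function whose values are closed, bounded, convex, complex-symmetric subsets of $\C^d$. It is \emph{sublinear} if $\bT(f+g)\subseteq\bT f+\bT g$ and $\bT(\lambda f)=|\lambda|\bT f$ a.e. It is \emph{compatible} with $T$ if $\bT(gv)=\{\zeta\,(Tg)v:|\zeta|\leq1\}$ a.e.\ for all $g\in L^p$ and $v\in\C^d$. For linear $T$, this covers the coordinatewise extension.

A \emph{matrix weight} is a $d\times d$ matrix function $W$ that is positive definite a.e.\ and integrable on balls. We write $U:=W^{1/p}$. Sublinearity and compatibility enter only through the following consequences: a.e.,
\begin{equation}\label{eq:compatible}
|U\bT(f+g)|\leq|U\bT f|+|U\bT g|,\qquad\Big|U\bT\Big(\sum_{j=1}^mg_jv_j\Big)\Big|\leq\sum_{j=1}^m|Tg_j|\,|Uv_j|.
\end{equation}

\section{The unweighted estimate}\label{sec:scalar}

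In this section all functions are scalar-valued and belong to $L^2$.

\begin{scalaragain}
The assumptions of Section \ref{subsec:operators} imply \textup{(G)}.
\end{scalaragain}

We work with the operators
\[
\Delta_\rho:=(I-H_\rho)^N,\qquad T_*f(x):=\sup_{B\ni x}\av{TH_{r_B}f}{q_0,B}.
\]
Note that $I-\Delta_\rho$ is a fixed linear combination of the operators $H_{\sqrt k\rho}$, $1\leq k\leq N$.

\subsection{Off-diagonal estimates}

\begin{lem}\label{lem:offdiagonal}
Let $\Theta_t$ be $H_t$ or $TQ_t$, and let $P,B$ be balls with $r_B\geq t/N$. If $f$ vanishes outside $E\subseteq P$, and $F\subseteq B$, then
\[
\av{\one_F\Theta_tf}{q_0,B}\lesssim\Big(1+\frac{r_P}t\Big)^{\nu}\Big(1+\frac{\dist(E,F)}t\Big)^{-\nu-1}\av{f}{p_0,P}.
\]
\end{lem}

\begin{proof}
Put $\lambda:=1+r_P/t$. By doubling and bounded overlap, at most $C\lambda^\nu$ balls $D\in\cW(t)$ meet $P$, and each of them satisfies $\mu(P)\lesssim\lambda^\nu\mu(D)$. Write $f=\sum_Df_D$, where the $f_D$ are restrictions of $f$ to disjoint subsets of $D\cap E$. H\"older's inequality for sums gives
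\[
\sum_D\av{f_D}{p_0,D}\lesssim\lambda^{\nu/p_0}\mu(P)^{-1/p_0}\sum_D\norm{f_D}_{p_0}\lesssim\lambda^\nu\av{f}{p_0,P}.
\]
If $D$ meets $E$ and $D'\in\cW(t)$ meets $F$, then $\dist(D,D')\geq\dist(E,F)-4t$. So (L) or (T2) bounds $\av{\Theta_tf}{q_0,D'}$ by the right-hand side of the claim. These balls $D'$ cover $F$, and $\sum\mu(D')\lesssim\mu(B)$ because $r_B\geq t/N$.
\end{proof}

\begin{lem}\label{lem:formula}
For $r\geq0$, $\rho>0$ and every ball $B$,
\[
\av{TH_r\Delta_\rho f}{q_0,B}\lesssim\int_r^{r+N\rho}\min(1,\rho/t)^{\nu+1}\av{TQ_tf}{q_0,B}\,\frac{\mathrm{d}t}t.
\]
\end{lem}

\begin{proof}
For $r>0$, the fundamental theorem of calculus gives
\[
H_r\Delta_\rho f=\int_{[0,\rho^2]^N}L^Ne^{-(r^2+\tau_1+\dots+\tau_N)L}f\dd\tau_1\cdots\mathrm{d}\tau_N.
\]
The sum $\tau=\tau_1+\dots+\tau_N$ is distributed on $[0,N\rho^2]$ with density at most $\tau^{N-1}$. Substituting $t^2=r^2+\tau$, we obtain
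\[
H_r\Delta_\rho f=\int_r^{\sqrt{r^2+N\rho^2}}\omega(t)Q_tf\,\frac{\mathrm{d}t}t,\qquad0\leq\omega(t)\leq2\Big(\frac\tau{t^2}\Big)^{N-1}\lesssim\min(1,\rho/t)^{2N-2}.
\]
Now apply sublinearity and Minkowski's inequality. The case $r=0$ follows from Fatou's lemma, since $H_r\to I$ strongly.
\end{proof}

\subsection{The maximal operator}

\begin{prop}\label{prop:weak}
For $f\in L^2\cap L^{p_0}$ and $\lambda>0$, we have $\mu(\{T_*f>\lambda\})\lesssim\lambda^{-p_0}\norm{f}_{p_0}^{p_0}$.
\end{prop}

\begin{proof}
By (T3) and (T1), $T_*$ is bounded on $L^2$. We claim that if $f$ vanishes outside a ball $P$ of radius $\rho$, then
\begin{align}
\int_M|(I-\Delta_\rho)f||g|\dd\mu&\lesssim\mu(P)\av{f}{p_0,P}\inf_P\cM_{q_0'}g,\label{eq:good}\\
\int_{M\setminus4P}T_*\Delta_\rho f\dd\mu&\lesssim\mu(P)\av{f}{p_0,P}.\label{eq:bad}
\end{align}
For \eqref{eq:good}, let $t=\sqrt k\rho$ with $1\leq k\leq N$. H\"older's inequality and Lemma \ref{lem:offdiagonal} bound $\int_{S_j(P)}|H_tf||g|\dd\mu$ by a constant times $2^{j\nu}\mu(P)\,2^{-j(\nu+1)}\av{f}{p_0,P}\av{g}{q_0',2^{j+1}P}$. Now sum over $j$ and $k$.

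For \eqref{eq:bad}, put $m_t(x):=\sup\{\av{TQ_tf}{q_0,B}:B\ni x,\ r_B<t\}$, a lower semicontinuous function of $(t,x)$. Lemma \ref{lem:formula} with $r=r_B$ gives
\begin{equation}\label{eq:mt}
T_*\Delta_\rho f\lesssim\int_0^\infty\min(1,\rho/t)^{\nu+1}m_t\,\frac{\mathrm{d}t}t.
\end{equation}
Fix $t$, and let $R:=\max(\rho,t)$ and $P_t:=B(x_P,R)$. For $j\geq2$, a ball of radius less than $t$ that meets $S_j(P_t)$ lies in $F_j:=2^{j+2}P_t\setminus2^{j-1}P_t$. Thus $m_t\leq\cM_{q_0}(\one_{F_j}TQ_tf)$ on $S_j(P_t)$. Since $\dist(P,F_j)\geq2^{j-2}R$, inequality \eqref{eq:kolmogorov} and Lemma \ref{lem:offdiagonal} yield
\[
\int_{S_j(P_t)}m_t\dd\mu\lesssim2^{j\nu}\mu(P_t)\Big(\frac Rt\Big)^\nu\Big(\frac{2^jR}t\Big)^{-\nu-1}\av{f}{p_0,P}=2^{-j}\,\frac tR\,\mu(P_t)\av{f}{p_0,P}.
\]
If $t\geq\rho$, the same bound holds for $j=1$, with $F_1:=8P_t$. If $t<\rho$, then $S_1(P_t)=4P$ is not needed. Hence
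\[
\int_{M\setminus4P}m_t\dd\mu\lesssim\mu(P)\av{f}{p_0,P}\cdot\begin{cases}t/\rho,&t<\rho,\\(t/\rho)^\nu,&t\geq\rho,\end{cases}
\]
and \eqref{eq:bad} follows from \eqref{eq:mt}.

Now let $f\in L^2\cap L^{p_0}$ and $\Omega:=\{\cM_{p_0}f>\lambda\}$. Since $\mu(\Omega)\lesssim\lambda^{-p_0}\norm{f}_{p_0}^{p_0}$, we may assume $\Omega\neq M$. Write $f\one_\Omega=\sum f_P$, where the $f_P$ are restrictions of $f$ to disjoint subsets of the balls $P\in\cW(r_\Omega)$. As $101P\not\subseteq\Omega$, we have $\av{f_P}{p_0,P}\lesssim\lambda$. Decompose
\[
f=h+\sum_P\Delta_{r_P}f_P,\qquad h:=f\one_{M\setminus\Omega}+\sum_P(I-\Delta_{r_P})f_P.
\]
By \eqref{eq:good}, and since $q_0'<2$,
\[
\sum_P\int_M|(I-\Delta_{r_P})f_P||g|\dd\mu\lesssim\lambda\int_\Omega\cM_{q_0'}g\dd\mu\lesssim\lambda\mu(\Omega)^{1/2}\norm{g}_2.
\]
So both series converge in $L^2$. As $|f|\leq\lambda$ a.e.\ outside $\Omega$, we also get $\norm{h}_2^2\lesssim\lambda^{2-p_0}\norm{f}_{p_0}^{p_0}$. Finally, $4P\subseteq\Omega$, so Chebyshev's inequality and \eqref{eq:bad} give
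\[
\mu(\{T_*f>\lambda\})\lesssim\mu(\Omega)+\lambda^{-2}\norm{T_*h}_2^2+\lambda^{-1}\sum_P\int_{M\setminus4P}T_*\Delta_{r_P}f_P\dd\mu\lesssim\lambda^{-p_0}\norm{f}_{p_0}^{p_0}.\qedhere
\]
\end{proof}

\subsection{The exceptional set}

\begin{proof}[Proof (of Theorem \ref{thm:scalar})]
Let $f$ be bounded and vanish outside $D$, and put $\Phi:=T_*f+\cM_{p_0}f$. We show that
\begin{equation}\label{eq:cotlar}
|Tf|\leq\Phi\quad\text{a.e.},\qquad\av{T(f\one_{M\setminus4B})}{q_0,B}\lesssim\inf_B\Phi\quad\text{for all balls }B.
\end{equation}
We have $\av{Tf}{1,B(x,r)}\leq T_*f(x)+\cM_1(T(f-H_rf))(x)$. The last term tends to $0$ in $L^2$ as $r\to0$, hence a.e.\ along a sequence. The Lebesgue differentiation theorem gives the first inequality.

For the second, let $\rho:=r_B$, $f_0:=f\one_{4B}$ and $f_\infty:=f-f_0$, and write
\[
f_\infty=(I-\Delta_\rho)f-(I-\Delta_\rho)f_0+\Delta_\rho f_\infty.
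\]
Enlarging $B$ to $\sqrt kB$ in the term containing $H_{\sqrt k\rho}$ shows that $\av{T(I-\Delta_\rho)u}{q_0,B}\lesssim\inf_BT_*u$ for every $u$. This handles the first term. It also handles the second, since Proposition \ref{prop:weak} gives $\inf_BT_*f_0\lesssim\av{f}{p_0,4B}\leq\inf_B\Phi$. For $t\leq N\rho$, Lemma \ref{lem:offdiagonal} applied to each $f\one_{S_j(B)}$ gives
\[
\av{TQ_tf_\infty}{q_0,B}\lesssim\sum_{j\geq2}2^{-j}\,\frac t\rho\,\av{f}{p_0,2^{j+1}B}\leq\frac t\rho\inf_B\Phi.
\]
Lemma \ref{lem:formula} with $r=0$ now handles the third term, and \eqref{eq:cotlar} is proved.

Assume $f\neq0$, since otherwise $O=\emptyset$ works. Put
\[
Z:=\{\Phi>\lambda\av{f}{p_0,D}\},\qquad O:=\{\cM_1\one_Z>(2C_\mu101^\nu)^{-1}\}.
\]
The set $O$ is open and contains almost every point of $Z$. By Proposition \ref{prop:weak}, $\mu(O)\lesssim\mu(Z)\lesssim\lambda^{-p_0}\mu(D)$, so $\mu(O)\leq\varepsilon\mu(D)$ for large $\lambda$. By doubling, $B\subseteq Z$ implies $101B\subseteq O$. Thus \eqref{eq:G1} and \eqref{eq:G2} follow from \eqref{eq:cotlar}.
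\end{proof}

\section{The matrix-weighted estimate}\label{sec:weighted}

This section does not use Section \ref{sec:scalar}.

\begin{weightedagain}
Let $1\leq p_0<p<q_0\leq\infty$. If $T$ is bounded on $L^p$ and satisfies \textup{(G)}, then \eqref{eq:main} holds for every sublinear $\bT$ compatible with $T$.
\end{weightedagain}

Recall that $U=W^{1/p}$, and put
\[
\kappa_B(x):=\av{U(x)U^{-1}}{a,B}=\av{U^{-1}U(x)}{a,B},\qquad[U]:=\sup_B\av{\kappa_B}{b,B}=[W^{s'}]_{A_{a',b}}^{1/b}.
\]
The two expressions for $\kappa_B$ agree because $U$ is Hermitian. By \eqref{eq:exponents}, we have $\frac1a+\frac1b\leq1$, $b=s'p$ and $b\alpha=1+\frac ap+\frac b{p'}$. Our goal is therefore
\begin{equation}\label{eq:goal}
\norm{U\bT f}_p\lesssim[U]^{1+\frac ap+\frac b{p'}}\norm{Uf}_p.
\end{equation}

\subsection{The weight on one ball}

For $z\in\C^d$ and a.e.\ $x\in B$, the definition of $\kappa_B$ gives
\begin{equation}\label{eq:kappa}
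\av{U^{-1}z}{a,B}\leq\kappa_B(x)|U(x)^{-1}z|<\infty.
\end{equation}

\begin{lem}\label{lem:basis}
For every ball $B$ there are bases $(u_i)$ and $(v_i)$ of $\C^d$ such that
\[
z=\sum_{i=1}^d(z\cdot u_i)v_i\quad\text{for all }z\in\C^d,\qquad\av{U^{-1}u_i}{a,B}=1,\qquad\av{Uv_i}{b,B}\leq[U].
\]
\end{lem}

\begin{proof}
We follow the usual proof of Auerbach's lemma. Choose unit vectors $u_1,\dots,u_d$ for the norm $\norm{z}:=\av{U^{-1}z}{a,B}$ that maximize $|\det(u_1,\dots,u_d)|$. Let $(v_i)$ be the dual basis. By Cramer's rule and maximality, $|z\cdot v_i|\leq\norm{z}$ for all $z$. Taking $z=U(x)^2v_i$ and using \eqref{eq:kappa}, we get $|U(x)v_i|^2\leq\kappa_B(x)|U(x)v_i|$. Hence $|Uv_i|\leq\kappa_B$ a.e.\ on $B$.
\end{proof}

In particular, $|U|^b$ and $|U^{-1}|^a$ are integrable on balls. For a non-negative function $\sigma$ that is integrable on balls, write $\sigma(E):=\int_E\sigma\dd\mu$. We call $\sigma$ \emph{$K$-regular} if $\sigma(B)\leq K\sigma(E)$ whenever $B$ is a ball, $E\subseteq B$ and $\mu(E)\geq\frac12\mu(B)$.

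\begin{lem}\label{lem:regular}
For every $z\in\C^d$, the function $|Uz|^b$ is $(2[U])^b$-regular and the function $|U^{-1}z|^a$ is $(2[U])^a$-regular. In particular, $2[U]\geq1$.
\end{lem}

\begin{proof}
Integrate $|U(x)z|\leq|U(x)U(y)^{-1}||U(y)z|$ over $y\in E$. H\"older's inequality and $a'\leq b$ give
\[
\tfrac12|U(x)z|\leq\kappa_B(x)\av{\one_EUz}{b,B}.
\]
Taking the $L^b$ average over $x\in B$ proves the first claim. Next, integrate \eqref{eq:kappa} over $x\in E$. H\"older's inequality and $b'\leq a$ give $\frac12\av{U^{-1}z}{a,B}\leq[U]\av{\one_EU^{-1}z}{a,B}$, which is the second claim. The last one follows by taking $E=B$ and $z\neq0$.
\end{proof}

\subsection{The stopping time}

Let $f:M\to\C^d$ be bounded and vanish outside $B(x_0,R)$. We construct open sets $\Omega_k=\{r_k>0\}$ with Whitney covers $\cW_k:=\cW(r_k)$, starting from $r_0\equiv R$ and $\Omega_0=M$.

Suppose that $r_k$ is given. For $B\in\cW_k$, let $(u_{B,i})$ and $(v_{B,i})$ be the bases that Lemma \ref{lem:basis} provides for the ball $16B$. Put
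\[
f_{B,i}:=(f\cdot u_{B,i})\one_{4B},\qquad\text{so that}\qquad f\one_{4B}=\sum_{i=1}^df_{B,i}v_{B,i}.
\]
Let $O_{B,i}$ be the set that (G) provides for the function $f_{B,i}$ and the ball $4B$. Define
\[
\Omega_{k+1}:=\bigcup_{B\in\cW_k}\bigcup_{i=1}^d(16B\cap O_{B,i})\subseteq\Omega_k,\qquad r_{k+1}:=\tfrac1{100}\dist(\cdot,M\setminus\Omega_{k+1}).
\]

Let $x\in\Omega_k$ and $D:=B(x,r_k(x))$. If $B\in\cW_k$ and $16B$ meets $D$, then $r_B\leq3r_k(x)$, so $B\subseteq52D$. By bounded overlap and doubling, $\mu(\Omega_{k+1}\cap D)\lesssim\varepsilon\mu(D)$. We fix $\varepsilon$, depending only on $C_\mu$ and $d$, so that
\begin{equation}\label{eq:half}
\mu\big(\Omega_{k+1}\cap B(x,r_k(x))\big)\leq\tfrac12\mu\big(B(x,r_k(x))\big),\qquad x\in\Omega_k.
\end{equation}
Then $B(x,r_k(x))\not\subseteq\Omega_{k+1}$. Hence $r_{k+1}$ is finite and $r_{k+1}\leq r_k/100$. Comparing radii at a common point by Lemma \ref{lem:whitney}, we find
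\begin{equation}\label{eq:radii}
r_P\leq3\cdot100^{-j}r_B\qquad\text{if $B\in\cW_k$, $j\geq0$, and $P\in\cW_{k+j}$ meets $16B$}.
\end{equation}

In particular, if $P\in\cW_{k+1}$ meets $B\in\cW_k$, then $4P\subseteq4B$ and $101P\subseteq16B$. Since $101P\not\subseteq\Omega_{k+1}$, it follows that $101P\not\subseteq O_{B,i}$. Also, $B\setminus\Omega_{k+1}$ is disjoint from $O_{B,i}$. So \eqref{eq:G1}, \eqref{eq:G2} and the bounded overlap of $\cW_{k+1}$ show that the function
\[
\phi_{B,i}:=\one_{B\setminus\Omega_{k+1}}|Tf_{B,i}|+\sum_{P\in\cW_{k+1}}\one_{B\cap P}\,|T(f_{B,i}\one_{M\setminus4P})|
\]
satisfies
\begin{equation}\label{eq:phi}
\av{\phi_{B,i}}{q_0,B}\lesssim\av{f_{B,i}}{p_0,4B}.
\end{equation}

Define the \emph{depth} $n(x):=\sup\{k:x\in\Omega_k\}$. The next lemma takes the place of the reverse H\"older inequality. Recall that $\beta$ is the overlap constant of Lemma \ref{lem:whitney}.

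\begin{lem}\label{lem:depth}
If $\sigma$ is $K$-regular and $\delta:=(2\beta K)^{-1}$, then
\[
\int_{4B}(1+\delta)^{n-k}\sigma\dd\mu\leq2\sigma(16B)\qquad\text{for all }B\in\cW_k.
\]
\end{lem}

\begin{proof}
For $j\geq0$, let $D_j:=(4+12\cdot2^{-j})B$ and $\sigma_j:=\sigma(D_j\cap\Omega_{k+j})$. The balls $P\in\cW_{k+j}$ that meet $D_{j+1}$ cover $D_{j+1}\cap\Omega_{k+j+1}$. By \eqref{eq:radii}, they lie in $D_j\cap\Omega_{k+j}$. Using \eqref{eq:half} and regularity, we get
\[
\sigma_{j+1}\leq\sum_P\sigma(P)\leq K\sum_P\sigma(P\setminus\Omega_{k+j+1})\leq\beta K(\sigma_j-\sigma_{j+1}).
\]
Thus $\sigma(4B\cap\Omega_{k+j})\leq\sigma_j\leq(1+2\delta)^{-j}\sigma(16B)$. On $4B$ we have
\[
(1+\delta)^{n-k}=1+\delta\sum_{j\geq1}(1+\delta)^{j-1}\one_{\Omega_{k+j}},
\]
and the claim follows because $\delta\sum_{j\geq1}(1+\delta)^{j-1}(1+2\delta)^{-j}=1$.
\end{proof}

Taking $\sigma=1$ and $k=0$ shows that $n<\infty$ a.e.

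\subsection{Summing over the generations}

\begin{proof}[Proof (of Theorem \ref{thm:weighted})]
First let $f$ be as in the previous subsection. Take $x\in B(x_0,R)$ with $n=n(x)<\infty$, and choose balls $B_k\in\cW_k$ containing $x$ for $0\leq k\leq n$. Then $4B_0\supseteq4B_1\supseteq\dots\supseteq4B_n$, and $f$ vanishes outside $4B_0$. Hence
\[
f=\sum_{k=0}^{n-1}\sum_{i=1}^df_{B_k,i}\one_{M\setminus4B_{k+1}}v_{B_k,i}+\sum_{i=1}^df_{B_n,i}v_{B_n,i}.
\]
Only countably many such decompositions occur, and $x\notin\Omega_{n+1}$. So \eqref{eq:compatible} gives
\begin{equation}\label{eq:pointwise}
|U\bT f|\leq\sum_{k=0}^{n}F_k\quad\text{a.e.\ on }B(x_0,R),\qquad F_k:=\sum_{B\in\cW_k}\sum_{i=1}^d\phi_{B,i}|Uv_{B,i}|.
\end{equation}

Let $\delta_1:=(2\beta(2[U])^b)^{-1}$ and $\delta_2:=(2\beta(2[U])^a)^{-1}$. Both are at most $\frac12$. Put
\[
\gamma_k:=(1+\delta_1)^{(n-k)/b},\qquad\eta_k:=(1+\delta_2)^{(n-k)/a}.
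\]
Summing geometric series, we have a.e.
\begin{equation}\label{eq:geometric}
\sum_{k=0}^n\gamma_k^{-p'}\lesssim\delta_1^{-1}\lesssim[U]^b,\qquad\sum_{k=0}^n\eta_k^{-p}\lesssim\delta_2^{-1}\lesssim[U]^a.
\end{equation}
For $B\in\cW_k$, Lemmas \ref{lem:basis}, \ref{lem:regular} and \ref{lem:depth} give
\begin{equation}\label{eq:absorb}
\av{\gamma_kUv_{B,i}}{b,B}\lesssim[U],\qquad\av{\eta_kU^{-1}u_{B,i}}{a,4B}\lesssim1.
\end{equation}
Note that $|f_{B,i}|\leq|U^{-1}u_{B,i}|\,|Uf|$. We apply H\"older's inequality with $\frac1p=\frac1b+\frac1{q_0}$, then \eqref{eq:phi}, and then H\"older's inequality with $\frac1{p_0}=\frac1a+\frac1p$. By \eqref{eq:absorb}, this yields
\[
\av{\gamma_k\phi_{B,i}Uv_{B,i}}{p,B}\lesssim[U]\av{\phi_{B,i}}{q_0,B}\lesssim[U]\av{f_{B,i}}{p_0,4B}\lesssim[U]\av{\eta_k^{-1}Uf}{p,4B}.
\]
The balls $4B$, $B\in\cW_k$, lie in $\Omega_k$ and have bounded overlap. Therefore
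\begin{equation}\label{eq:generation}
\int_{\Omega_k}(\gamma_kF_k)^p\dd\mu\lesssim[U]^p\int_{\Omega_k}\eta_k^{-p}|Uf|^p\dd\mu.
\end{equation}
Now apply H\"older's inequality to the sum in \eqref{eq:pointwise}, and use \eqref{eq:geometric} and \eqref{eq:generation}:
\begin{align*}
\int_{B(x_0,R)}|U\bT f|^p\dd\mu
&\lesssim[U]^{bp/p'}\sum_{k\geq0}\int_{\Omega_k}(\gamma_kF_k)^p\dd\mu\\
&\lesssim[U]^{p+bp/p'}\int_M\Big(\sum_{k=0}^n\eta_k^{-p}\Big)|Uf|^p\dd\mu
\lesssim[U]^{p+a+bp/p'}\norm{Uf}_p^p.
\end{align*}
The constants do not depend on $R$. Letting $R\to\infty$ proves \eqref{eq:goal} for bounded $f$ with bounded support.

For general $f\in L^p(M,\mu;\C^d)$, let $f^m$ be the restriction of $f$ to $B(x_0,m)\cap\{|f|\leq m\}$. By \eqref{eq:compatible}, in standard coordinates,
\[
|U\bT f|\leq|U\bT f^m|+|U|\sum_{i=1}^d|T(f_i-f_i^m)|\quad\text{a.e.}
\]
Since $T$ is bounded on $L^p$, the last sum tends to $0$ a.e.\ along a subsequence. As $|Uf^m|\leq|Uf|$, Fatou's lemma gives \eqref{eq:goal}.
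\end{proof}

\begin{rem}
A Calder\'on--Zygmund operator and its grand maximal truncation are of weak type $(1,1)$; see \cite{Ler16}, where cubes are used instead of balls. The last paragraph of Section \ref{sec:scalar} turns this into (G) with $p_0=1$ and $q_0=\infty$. So the present section also proves Theorem \ref{thm:CZ}, including the optimal exponent $3/2$ for $p=2$.
\end{rem}

\end{document}
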